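\documentclass[a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm, mathrsfs}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\theoremstyle{remark}
\newtheorem{setup}[thm]{Setup}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ddc}{dd^c}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\om}{\omega}
\newcommand{\Xreg}{X_{\mathrm{reg}}}
\newcommand{\Xsg}{X_{\mathrm{sg}}}
\newcommand{\sE}{\mathscr E}
\newcommand{\sG}{\mathscr G}
\newcommand{\sO}{\mathscr O}
\newcommand{\sT}{\mathscr T}
\DeclareMathOperator{\tr}{tr}

\title[The Bochner principle via Stokes' theorem]{K\"ahler spaces with zero first Chern class: the Bochner principle via Stokes' theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
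\keywords{K\"ahler spaces, klt singularities, singular Ricci-flat metrics, Bochner principle}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Claudon, Graf, Guenancia and Naumann: on the smooth locus of a compact klt K\"ahler space with zero first Chern class, every holomorphic tensor is parallel for every singular Ricci-flat metric. The proof combines the classical Laplacian estimate for the metric with one application of Stokes' theorem, on domains adapted to the tensor. It involves neither curvature error terms nor cutoff functions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\tau$ be a holomorphic tensor on a Ricci-flat K\"ahler manifold. Bochner's formula reads $\Delta|\tau|^2 = |D\tau|^2$, and if the manifold is compact, integrating it shows that $\tau$ is parallel. This principle links holomorphic tensors to holonomy, and it is a basic step in the Beauville--Bogomolov decomposition.

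The Minimal Model Program leads one to allow klt singularities. Ricci-flat metrics still exist in that generality~\cite{EGZ09, Pau08}, but they are smooth only on the regular locus, where they are in general incomplete. Bochner's formula is unaffected. The whole problem is to justify the integration. It was solved by Claudon, Graf, Guenancia and Naumann, whose results on the Albanese map and on fundamental groups build on the following theorem. Our purpose is to give a simpler proof of it.

\begin{bigthm}[Bochner principle, {\cite[Theorem~A]{CGGN22}}] \label{main}
Let $(X,\om_X)$ be a normal compact K\"ahler space. Assume that $X$ is klt and that $c_1(X)=0$ in $\mathrm H^2(X,\mathbb R)$, and denote by $\om$ the singular Ricci-flat metric in the class $\{\om_X\}$. Then for all $p,q\ge0$, every
\[ \tau\in \mathrm H^0\big(\Xreg,\ \sT_X^{\otimes p}\otimes\Omega_X^{\otimes q}\big) \]
is parallel on $(\Xreg,\om)$.
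\end{bigthm}

\subsection*{Integration over sublevel sets}

The smooth locus carries an exhaustion function $\rho$ with logarithmic poles along the singular set. Since that set has codimension at least two, $\Delta\rho$ has integral zero. The function $u=\log(1+|\tau|^2)$ is subharmonic, and the Laplacian estimate from the construction of $\om$ shows that $u\le C\rho$.

The idea is to integrate over the sublevel sets of
\[ v=(C+1)\rho-u, \]
which is again an exhaustion function. The flux of $v$ out of its own sublevel set is nonnegative, so the boundary term has a sign and need not be estimated. In the limit we get $\int\Delta u\le(C+1)\int\Delta\rho=0$, and this forces $D\tau=0$.

\subsection*{Comparison with other works}

For projective $X$, Theorem~\ref{main} is due to Greb, Guenancia and Kebekus~\cite{GGK19}, who build on~\cite{Gue16} and on a classification of the holonomy groups.

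The proof in~\cite{CGGN22} takes place on a resolution. It applies Bochner's formula to a two-parameter family of smooth metrics that are not Ricci-flat, with the tensor bundle twisted by a regularized metric on the exceptional divisor. The resulting curvature terms are shown to tend to zero with the help of~\cite[Claim~9.5]{GGK19}, and smooth convergence of the metrics is used to pass to the limit. The same scheme is followed in the recent paper~\cite{Dai26}. From~\cite{CGGN22} we keep the function $\log(1+|\tau|^2)$ and the observation that $\tau$ is meromorphic on the resolution. The twist, the curvature estimates and the smooth convergence are no longer needed.

The closest argument to ours is that of Odaka~\cite[Theorem~1.1 and \S2]{Oda26}, who proves a Bochner principle for homogeneous differential forms on Calabi--Yau cones. He already works with the singular metric itself, and he controls $u$ as we do, by combining an upper bound for the metric with the Monge--Amp\`ere equation. He then uses a local energy estimate along the exceptional divisor to construct cutoff functions $\chi_L$ with $\int u\,|\Delta\chi_L|\to0$ and $\int|\nabla\chi_L|^2\to0$. Our contribution is that, for Theorem~\ref{main}, the choice of $v$ replaces this entire analysis. Comparing the masses of two functions through their growth is an old device in pluripotential theory, see~\cite{Tay83} and~\cite[Ch.~III, \S7]{Dem12}.

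The Laplacian estimate is due to P\u aun~\cite{Pau08}, following Tsuji~\cite{Tsu88}. It is not an additional ingredient compared with~\cite{CGGN22}: it is the standard step towards both the smoothness of $\om$ on $\Xreg$ and the smooth convergence used there. We nevertheless recall its proof in Section~\ref{sec growth}.

\section{Preliminaries} \label{sec prelim}

In this section we fix the notation and record that both $\om$ and $\tau$ grow at most polynomially near the singular set.

\subsection{Conventions}

Complex spaces are reduced and connected. We put $d^c=\frac i2(\bar\partial-\partial)$, so that $\ddc=i\partial\bar\partial$. The Laplacian of a K\"ahler metric $\eta$ in dimension $n$ is $\Delta_\eta=\tr_\eta\ddc$, so that $(\Delta_\eta u)\,\eta^n=n\,\ddc u\wedge\eta^{n-1}$. The letter $C$ denotes a positive constant that may change from line to line.

We use the following facts from Bedford--Taylor theory~\cite{BT82}, \cite[Ch.~III, \S3]{Dem12}. If $\theta$ is a smooth closed real $(1,1)$-form on a complex manifold and $\vp$ is a bounded $\theta$-psh function, then $(\theta+\ddc\vp)^k$ is a closed positive current. It is cohomologous to $\theta^k$, puts no mass on proper analytic subsets, and is continuous under locally uniform convergence of the potentials.

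\subsection{Resolutions}

We work in the following setting throughout.

\begin{setup} \label{setup}
Let $(X,\om_X)$ be as in Theorem~\ref{main}, of dimension $n$. Let $\pi\colon Y\to X$ be a resolution obtained by blowing up centres over $\Xsg$, such that $F=\pi^{-1}(\Xsg)$ is an snc divisor, with components $F_j$. We identify $Y^\circ:=Y\setminus F$ with $\Xreg$ and set $\theta:=\pi^*\om_X$. The klt condition means that
\[ K_Y=\pi^*K_X+\sum_j a_jF_j \quad\text{with all } a_j>-1. \]

Let $s_j$ be the canonical section of $\sO_Y(F_j)$. As $\pi$ is a composition of blow-ups, there are $b_j>0$ such that $-\sum b_jF_j$ is $\pi$-ample. After scaling down the $b_j$, we may therefore choose hermitian metrics with $|s_j|\le1$ and a K\"ahler form $\om_Y$ on $Y$ such that
\begin{equation} \label{rho}
\rho:=1-\sum_j b_j\log|s_j|^2 \quad\text{satisfies}\quad \ddc\rho=\theta-\om_Y \ \text{ on } Y^\circ,
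\end{equation}
\emph{cf.}~\cite[Lemma~2.2]{CMM17}. Note that $\rho\ge1$ and that the sets $\{\rho\le t\}\subset Y^\circ$ are compact.
\end{setup}

\subsection{Singular Ricci-flat metrics}

Since $c_1(X)=0$, the $\ddc$-lemma gives a function $g\in\mathcal C^\infty(Y)$ such that the measure
\begin{equation} \label{mu}
\mu:=e^{g}\prod_j|s_j|^{2a_j}\,\om_Y^n
\end{equation}
has zero Ricci curvature on $Y^\circ$ and total mass $\int_Y\theta^n$.

\begin{thm}[Ricci-flat metrics, \cite{EGZ09, Pau08}] \label{existence}
Up to an additive constant, there is a unique bounded $\theta$-psh function $\vp$ on $Y$ with $(\theta+\ddc\vp)^n=\mu$. The current $\om:=\theta+\ddc\vp$ is a smooth Ricci-flat K\"ahler metric on $Y^\circ$.
\end{thm}

This is the metric $\om$ of Theorem~\ref{main}. Its construction comes with the following bound, whose proof is recalled in Section~\ref{sec growth}.

\begin{prp}[Growth of the metric] \label{growth}
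On $Y^\circ$, one has
\[ e^{-C\rho}\,\om_Y\le\om\le e^{C\rho}\,\om_Y. \]
\end{prp}

\subsection{Poles of reflexive tensors}

The next observation is also used in~\cite[\S3]{CGGN22}.

\begin{lem}[Growth of tensors] \label{poles}
Any holomorphic section $\tau$ of $\sE:=\sT_Y^{\otimes p}\otimes\Omega_Y^{\otimes q}$ over $Y^\circ$ satisfies $|\tau|^2_{\om_Y}\le e^{C\rho}$ for some $C$.
\end{lem}

\begin{proof}
The sheaf $\sG:=\pi_*\sE$ is coherent. As $X$ is normal, $\tau$ extends to a section of the reflexive hull $\sG^{\vee\vee}$. The cokernel of $\sG\to\sG^{\vee\vee}$ is supported on $\Xsg$. By the Nullstellensatz~\cite[Ch.~3, \S2]{GR84}, near each point of $X$ there is thus a holomorphic function $h\not\equiv0$ such that $h\tau$ comes from a section of $\sG$. This means that $\tau$ is a meromorphic section of $\sE$ on the compact manifold $Y$, with poles only along $F$. Hence $\prod_j|s_j|^{2k}\cdot|\tau|^2_{\om_Y}$ is bounded for large $k$.
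\end{proof}

\section{Proof of the Bochner principle} \label{sec proof}

The aim of this section is to prove Theorem~\ref{main}. We keep Setup~\ref{setup} and write $\Delta:=\Delta_\om$. The following statement takes the place of compactness in Bochner's argument.

\begin{prp}[Subharmonic functions of logarithmic growth] \label{liouville}
Let $u$ be a smooth real function on $Y^\circ$ with $\Delta u\ge0$ and $u\le A\rho$ for some $A>0$. Then $\Delta u=0$.
\end{prp}

\begin{proof}
We first compute the mass of $\Delta\rho$ and then compare it with that of $\Delta u$.

\medskip\noindent\textbf{The mass of $\Delta\rho$.}
By~\eqref{rho}, $\ddc\rho$ is the restriction of the smooth closed form $\theta-\om_Y$ on $Y$, which is cohomologous to $2\pi\sum b_j[F_j]$ by the Poincar\'e--Lelong formula. The closed positive current $\om^{n-1}$ on $Y$ is cohomologous to $\theta^{n-1}$ and puts no mass on $F$. So $\ddc\rho\wedge\om^{n-1}$ is absolutely integrable on $Y^\circ$, and
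\begin{equation} \label{mass}
\int_{Y^\circ}\ddc\rho\wedge\om^{n-1}
=\int_Y(\theta-\om_Y)\wedge\theta^{n-1}
=2\pi\sum_jb_j\int_{F_j}\theta^{n-1}=0.
\end{equation}
The last equality holds because $\theta|_{F_j}$ is pulled back from $\Xsg$, and $\dim\Xsg\le n-2$.

\medskip\noindent\textbf{Stokes' theorem.}
Set $v:=(A+1)\rho-u$. Since $v\ge\rho$, the open sets $U_t:=\{v<t\}$ are relatively compact in $Y^\circ$, and they increase to $Y^\circ$ as $t\to\infty$. If $t$ is a regular value of $v$, then
\[ \int_{U_t}\ddc v\wedge\om^{n-1}=\int_{\partial U_t}d^cv\wedge\om^{n-1}\ge0, \]
because $dv$ is an outward conormal to $U_t$ and $dv\wedge d^cv\wedge\om^{n-1}\ge0$. In other words,
\[ \int_{U_t}\ddc u\wedge\om^{n-1}\le(A+1)\int_{U_t}\ddc\rho\wedge\om^{n-1}. \]
By Sard's theorem we may let $t\to\infty$ through regular values. The right-hand side tends to zero by~\eqref{mass} and dominated convergence. The integrand on the left is continuous and nonnegative, so it vanishes identically.
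\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Norms and the Chern connection $D$ are taken with respect to $\om$. Set $u:=\log(1+|\tau|^2)$, a smooth function on $Y^\circ$. By Proposition~\ref{growth} and Lemma~\ref{poles} we have $|\tau|^2\le e^{C\rho}$, and hence $u\le A\rho$ for some $A>0$.

The $\om$-trace of the curvature of $\sT_{Y^\circ}$ is the Ricci endomorphism, which is zero. The same then holds for all tensor bundles, so Bochner's formula~\cite[Ch.~III, \S1]{Kob87} gives $\Delta|\tau|^2=|D\tau|^2$. As $\big|\partial|\tau|^2\big|\le|D\tau|\,|\tau|$, we obtain
\[ \Delta u=\frac{|D\tau|^2}{1+|\tau|^2}-\frac{\big|\partial|\tau|^2\big|^2}{(1+|\tau|^2)^2}
\ \ge\ \frac{|D\tau|^2}{(1+|\tau|^2)^2}\ \ge\ 0. \]
Proposition~\ref{liouville} shows that $\Delta u=0$. Therefore $D\tau=0$ on $Y^\circ=\Xreg$.
\end{proof}

\begin{rem}
Proposition~\ref{liouville} uses neither the klt condition nor Ricci-flatness. It needs only that $\om$ has bounded potentials and that $\Xsg$ has codimension at least two. The latter is essential, as the function $\log(1+|z|^2)$ on $\mathbb P^1\setminus\{\infty\}$ shows.
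\end{rem}

\section{Growth of singular Ricci-flat metrics} \label{sec growth}

This section recalls the proof of Proposition~\ref{growth} and contains nothing new. The upper bound is obtained in the course of the proof of the main theorem of~\cite{Pau08}; see also~\cite[Appendix~B]{BBEGZ19}. We write it out because the theorems stated there record only its local consequences.

\subsection{Two standard estimates}

Besides Yau's theorem, the argument uses the following results on $(Y,\om_Y)$.

\begin{thm}[Uniform estimate, {\cite{DP10}, \cite[Theorem~1.1]{DGG23}}] \label{uniform}
Let $r>1$ and $0<\eps\le1$. Let $\eta=\theta+\eps\om_Y+\ddc\psi$ be a K\"ahler form on $Y$ with $\sup\psi=0$. Then $\|\psi\|_{L^\infty}$ is bounded in terms of $(Y,\om_Y,\theta)$, $r$ and an upper bound for $\|\eta^n/\om_Y^n\|_{L^r(\om_Y^n)}$, independently of $\eps$.
\end{thm}

\begin{lem}[Aubin--Yau--Siu inequality, {\cite[p.~99]{Siu87}}] \label{siu}
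There is a constant $B$, depending only on $(Y,\om_Y)$, such that every K\"ahler form $\eta$ with $\eta^n=e^f\om_Y^n$ satisfies
\[ \Delta_\eta\log\tr_{\om_Y}\eta\ \ge\ \frac{\Delta_{\om_Y}f}{\tr_{\om_Y}\eta}-B\tr_\eta\om_Y. \]
\end{lem}

\subsection{Proof of Proposition~\ref{growth}}

It suffices to prove the upper bound. Indeed, by~\eqref{mu} the product of the eigenvalues of $\om$ with respect to $\om_Y$ is at least $e^{-C\rho}$, so the lower bound follows from the upper one. Below, the constants $C$, $C_1$ and $N$ do not depend on $\eps\in(0,1]$.

\medskip\noindent\textbf{Smooth equations.}
Put $a_j^\pm:=\max(\pm a_j,0)$ and $f_\eps^\pm:=\sum_ja_j^\pm\log(|s_j|^2+\eps)$. Then
\[ -C\rho\le f_\eps^\pm\le C \qquad\text{and}\qquad \ddc f_\eps^\pm\ge-C\om_Y. \]
By~\cite{Yau78} there are K\"ahler forms $\om_\eps=\theta+\eps\om_Y+\ddc\vp_\eps$ on $Y$ with $\sup\vp_\eps=0$ and
\[ \om_\eps^n=e^{c_\eps+g+f_\eps^+-f_\eps^-}\,\om_Y^n, \]
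where $c_\eps$ is a normalizing constant. Since $a_j^-<1$ and $F$ is snc, the function $\prod_j|s_j|^{-2a_j^-}$ lies in $L^r$ for some $r>1$, and it dominates $e^{-f_\eps^-}$. Hence $c_\eps$ is bounded and tends to $0$ with $\eps$, and Theorem~\ref{uniform} gives $-C\le\vp_\eps\le0$.

\medskip\noindent\textbf{Maximum principle.}
Write $S:=\tr_{\om_Y}\om_\eps$ and $T:=\tr_{\om_\eps}\om_Y$, so that $S^{-1}\le T$. As $\om_\eps\le S\om_Y$, any $(1,1)$-form $\beta\ge0$ satisfies $S^{-1}\tr_{\om_Y}\beta\le\tr_{\om_\eps}\beta$. Taking $\beta=C\om_Y+\ddc f_\eps^-$, we get
\[ S^{-1}\Delta_{\om_Y}f_\eps^-\le\Delta_{\om_\eps}f_\eps^-+CT. \]
We also have $S^{-1}\Delta_{\om_Y}(g+f_\eps^+)\ge-CT$. Lemma~\ref{siu} therefore yields
\[ \Delta_{\om_\eps}(\log S+f_\eps^-)\ge-C_1T. \]
By~\eqref{rho}, $\ddc(\vp_\eps+\rho)=\om_\eps-(1+\eps)\om_Y$ on $Y^\circ$. With $N:=C_1+1$, it follows that
\[ H:=\log S+f_\eps^--N(\vp_\eps+\rho) \quad\text{satisfies}\quad \Delta_{\om_\eps}H\ge T-Nn. \]
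The function $H$ tends to $-\infty$ along $F$, so it attains its maximum at a point of $Y^\circ$. At that point $T\le Nn$, and consequently
\[ S\le n\,T^{n-1}\,\frac{\om_\eps^n}{\om_Y^n}\le Ce^{-f_\eps^-}. \]
Since $\vp_\eps+\rho\ge-C$, the maximum of $H$ is at most $C$. Thus on all of $Y^\circ$,
\begin{equation} \label{bound}
\log\tr_{\om_Y}\om_\eps\le C-f_\eps^-+N(\vp_\eps+\rho)\le C\rho.
\end{equation}

\medskip\noindent\textbf{Conclusion.}
Along a sequence $\eps\to0$, the functions $\vp_\eps$ converge in $L^1(Y)$ to a bounded $\theta$-psh function $\vp_0$. By~\eqref{bound} their $\om_Y$-Laplacians are locally uniformly bounded on $Y^\circ$, so the convergence is locally uniform there. Hence $(\theta+\ddc\vp_0)^n=\mu$ on $Y^\circ$, and then on $Y$ because neither side charges $F$. The uniqueness in Theorem~\ref{existence} gives $\theta+\ddc\vp_0=\om$. The inequality $\om_\eps\le e^{C\rho}\om_Y$ passes to the weak limit, so $\om\le e^{C\rho}\om_Y$ on $Y^\circ$. \qed

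\end{document}
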